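\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Extreme measurements and steering]{Extreme measurements and complete test families for quantum steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the extreme points of a linearly constrained set of positive measures to determine which measurements are needed to detect Einstein-Podolsky-Rosen steering. When the measured system has dimension $N\ge 3$, a family of measurements detects every steerable state if and only if its closure contains every extreme rank-one measurement. In particular, the full $N^2$ outcomes are needed. For $N=2$ we exhibit a qubit-qutrit state which has a local hidden state model for all projective measurements on the qubit, but has none once three-outcome measurements are admitted. Thus projective measurements do not suffice for steering in any dimension, not even on a qubit.
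\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X_N$ denote the set of $N\times N$ density matrices, or \emph{states} on $\C^N$. A \emph{measurement} (or POVM) on $\C^N$ is a finite tuple $M=(M_1,\dots,M_k)$ of positive semidefinite matrices with sum $I$. It is \emph{projective} if each $M_l$ is a projection. A positive semidefinite operator $\rho$ on $\C^N\otimes\C^D$ determines the positive linear map
$$
\Lambda_\rho(x)=\operatorname{Tr}_{\C^N}\big[(x\otimes I)\rho\big]
$$
from $N\times N$ matrices to $D\times D$ matrices. We say that a finite positive Borel measure $\mu$ on $X_D$ (an \emph{ensemble}) \emph{simulates} $M$ for $\rho$ if there are Borel functions $p_l\ge0$ with $\sum_l p_l=1$ (the \emph{responses}) such that
\begin{equation}\label{LHS}
\Lambda_\rho(M_l)=\int_{X_D}p_l(\tau)\,\tau\,d\mu(\tau),\qquad l=1,\dots,k.
\end{equation}
Given a nonempty family $\cM$ of measurements, $\rho$ is \emph{$\cM$-unsteerable}, or has a \emph{local hidden state model} for $\cM$, if a single ensemble simulates every member of $\cM$. Otherwise $\rho$ is \emph{steerable by} $\cM$. This formulation of steering is due to Wiseman, Jones and Doherty \cite{WJD}; see \cite{UCNG} for a survey.

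The first model for entangled states, due to Werner \cite{Werner}, covers only projective measurements. Barrett \cite{Barrett} covered all measurements for a smaller set of states. This left the following question (see \cite{NMVJ, UCNG, ZC}):

\smallskip
\noindent
\emph{If a state has a local hidden state model for all projective measurements, must it have one for all measurements?}

\smallskip
\noindent
The most studied case is that of measurements on a qubit ($N=2$), and there the evidence has favored a positive answer. The principal result is the following, in which $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\begin{theorem}\label{T:Werner}
{\rm (See \cite{Werner, WJD} for projective measurements, and Zhang-Chitambar \cite{ZC} and Renner \cite{Renner} for general ones.)} For the two-qubit state $\frac14(I-\eta\sum_i\sigma_i\otimes\sigma_i)$, $0\le\eta\le1$, unsteerability for projective measurements and unsteerability for all measurements are each equivalent to $\eta\le\frac12$.
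\end{theorem}

Numerical work \cite{NNG} suggests that the two notions agree for all two-qubit states. Werner states in higher dimension are studied in \cite{ZhangChen}. In the other direction, Zhang and Chitambar \cite{ZC} found that a \emph{prescribed} ensemble can simulate all projective measurements and fail on a three-outcome one, although another ensemble then succeeds. Similarly, non-projective qubit measurements can increase the value of a prescribed Bell functional \cite{VB, ZCWZ}. Nguyen and G\"uhne \cite{NG} studied the chain of conditions obtained by allowing $2,3,\dots,N^2$ outcomes, and showed that for $N=3$ three outcomes are stronger than two. Their three-outcome measurements are projective. We know of no published state which decides the question above.

Our approach comes from the work of Ball and Guerra-Huam\'an \cite{BG} on Herglotz functions over planar domains. Extending a theorem of Arveson \cite{Arv}, they show that the extreme points of a normalized set of positive measures with finitely many linear side constraints are finitely supported and are singled out by an independence condition. These extreme points serve as a universal family of tests, and the failure of a simpler family of tests is traced to extreme points which that family does not generate. Measurements also form such a constrained set of measures. Call a family $\cM$ \emph{complete} if, for every $D$, each $\cM$-unsteerable state is unsteerable for all measurements. It is well known that the extreme rank-one measurements form a complete family. The issue is whether any of them can be spared.

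For $N\ge3$ we prove that none can: \emph{a family is complete if and only if its closure contains every extreme rank-one measurement} (Theorem \ref{T:main}). The independence condition is what makes the proof work, since it says that an extreme measure is the only constrained measure living on its own support. As a consequence, the chain of Nguyen and G\"uhne is strict at every step up to $N^2$ (Corollary \ref{C:outcomes}).

That construction needs three linearly independent vectors, so the qubit calls for a different argument. We show that the equivalence in Theorem \ref{T:Werner} breaks down as soon as the unmeasured spin $\frac12$ is replaced by a spin $1$ with spin matrices $J_1,J_2,J_3$: \emph{the state
$$
\tfrac16\Big(I-\tfrac34\sum_{i=1}^3\sigma_i\otimes J_i\Big)\quad\text{on }\C^2\otimes\C^3
$$
is unsteerable for projective measurements on the qubit, but is steerable by measurements with at most three outcomes} (Theorem \ref{T:qubit}). Hence the question has a negative answer for every $N\ge2$. We do not settle its restriction to two-qubit states, the only smaller pair of dimensions.

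Section \ref{S:convex} collects the convexity theory that we need. Section \ref{S:tests} expresses \eqref{LHS} through linear inequalities and poses the problem of describing the complete families. Sections \ref{S:qubit} and \ref{S:general} treat the cases $N=2$ and $N\ge3$, and are independent of each other. Section \ref{S:outcomes} draws the consequences for the number of outcomes.

\section{Convexity theory for measurements}\label{S:convex}

We begin with the scalar case of the extreme-point theorem of \cite{BG}.

\begin{theorem}\label{T:BG}
{\rm (See \cite[Proposition 2.3, Theorems 3.2 and 3.3]{BG}.)} Let $\phi_1,\dots,\phi_r$ be real continuous functions on a compact metric space $X$, and consider the convex set of probability measures on $X$ which annihilate every $\phi_i$. A member of this set is extreme if and only if it has the form $\sum_{a=1}^n w_a\delta_{x_a}$, with $w_a>0$ and distinct $x_a$, where the equations
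$$
\sum_a c_a=0,\qquad \sum_a c_a\phi_i(x_a)=0\quad(i=1,\dots,r)
$$
have no nonzero real solution.
\end{theorem}

We apply this to the weak-$*$ compact, metrizable, convex set
$$
\cC_N=\Big\{m\colon m\text{ is a positive Borel measure on }X_N,\ \int x\,dm(x)=I\Big\},
$$
whose members all have mass $N$. A measurement $M$ gives the element
$$
m_M=\sum_{l\colon M_l\ne0}(\tr M_l)\,\delta_{M_l/\tr M_l}
$$
of $\cC_N$. The \emph{closure} $\overline{\cM}$ of a family of measurements will mean the weak-$*$ closure of $\{m_M\colon M\in\cM\}$. Taking for the $\phi_i$ the real coordinates of $x-I/N$, and applying Theorem \ref{T:BG} to $m/N$, we obtain the following.

\begin{corollary}\label{C:extreme}
A measure in $\cC_N$ is extreme if and only if its support is a linearly independent set of matrices. In particular, it has at most $N^2$ atoms.
\end{corollary}

Let $\cE_N$ be the set of extreme points of $\cC_N$ which are supported on rank-one projections. These are the measures $m_E$, where $E=(w_av_av_a^*)_{a=1}^n$ is a measurement with $w_a>0$, $\|v_a\|=1$ and the matrices $v_av_a^*$ linearly independent. Such an $E$ is called an \emph{extreme rank-one measurement}. The next lemma is known \cite{DLP, HHP}.

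\begin{lemma}\label{L:refine}
\begin{enumerate}
\item Each measurement arises by merging outcomes of a measurement $M'$ for which $m_{M'}$ is a convex combination of elements of $\cE_N$.
\item If $N\le n\le N^2$, then some element of $\cE_N$ has exactly $n$ atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Obtain $M'$ by splitting each matrix into rank-one pieces. The members of $\cC_N$ supported in $\operatorname{supp}m_{M'}$ form a compact finite-dimensional face of $\cC_N$. This face is the convex hull of its extreme points, and these lie in $\cE_N$.

(2) Extend the $N$ coordinate projections to a linearly independent set $\{u_au_a^*\}_{a=1}^n$. With $S=\sum_a u_au_a^*$, take the measurement $(S^{-1/2}u_au_a^*S^{-1/2})_{a}$.
\end{proof}

In Section \ref{S:general}, extremality enters through the following observation.

\begin{lemma}\label{L:isolate}
Suppose that $m\in\cE_N$ and $m\notin\overline{\cM}$. Then $\operatorname{supp}m$ has an open neighborhood $\Omega$ in $X_N$ such that no member of $\overline{\cM}$ is supported in $\Omega$.
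\end{lemma}

\begin{proof}
Otherwise there are $m_j\in\overline{\cM}$ supported within distance $1/j$ of $\operatorname{supp}m$. A limit point $m'\in\overline{\cM}$ is supported in $\operatorname{supp}m$. Since this set is linearly independent, the equation $\int x\,dm'=I$ forces $m'=m$, a contradiction.
\end{proof}

\section{Complete families of measurements}\label{S:tests}

The following criterion is a form of Blackwell's comparison theorem \cite{Blackwell}. For its use in steering see \cite{NMVJ, NG}.

\begin{proposition}\label{P:criterion}
For given $\rho$, $\mu$ and $M=(M_1,\dots,M_k)$, the following are equivalent.
\begin{enumerate}
\item The ensemble $\mu$ simulates $M$ for $\rho$.
\item For all Hermitian $D\times D$ matrices $F_1,\dots,F_k$,
\begin{equation}\label{test}
\sum_l\tr\big(F_l\Lambda_\rho(M_l)\big)\le\int\max_l\tr(F_l\tau)\,d\mu(\tau).
\end{equation}
\item Whenever $g$ is a maximum of finitely many real linear functionals on the Hermitian $D\times D$ matrices, $\int g\circ\Lambda_\rho\,dm_M\le\int g\,d\mu$.
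\end{enumerate}
\end{proposition}

\begin{proof}
By homogeneity, $\int g\circ\Lambda_\rho\,dm_M=\sum_l g(\Lambda_\rho(M_l))$. If \eqref{LHS} holds, then $g(\Lambda_\rho(M_l))\le\int p_l\,g\,d\mu$, so (1) implies (3). The choice $g(\tau)=\max_l\tr(F_l\tau)$ shows that (3) implies (2).

Finally, the responses form a weak-$*$ compact convex subset of $L^\infty(\mu)^k$. Hence the tuples $(\int p_l\tau\,d\mu)_l$ form a compact convex set, whose support function is the right side of \eqref{test}. Thus (2) implies (1) by separation.
\end{proof}

Write $\cU(\cM)$ for the set of $\cM$-unsteerable states on $\C^N\otimes\C^D$. Interiors are taken within the Hermitian matrices of trace one.

\begin{corollary}\label{C:compact}
The set $\cU(\cM)$ is compact and convex. A state which is steerable by $\cM$ is steerable by a finite subfamily of $\cM$. If $\cU(\cM)\setminus\cU(\cM')$ is nonempty, then it has nonempty interior.
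\end{corollary}

\begin{proof}
A simulating ensemble for a state is a probability measure. By \eqref{test}, the pairs $(\rho,\mu)$ such that $\rho$ is a state and $\mu$ simulates a given $M$ form a compact convex set. The first two assertions follow by intersecting these sets over $M\in\cM$.

A product state $\alpha\otimes\tau$ has the ensemble $\delta_\tau$, and product states affinely span the Hermitian matrices of trace one. So the compact convex set $\cU(\cM)$ has interior points and is the closure of its interior. Since $\cU(\cM')$ is closed, the last assertion follows.
\end{proof}

We next record the known reduction to extreme points (compare \cite{Barrett, NG}).

\begin{proposition}\label{P:suff}
If $\cE_N\subset\overline{\cM}$, then $\cM$ is complete.
\end{proposition}

\begin{proof}
Let $\mu$ simulate all of $\cM$ for $\rho$. The measures $m\in\cC_N$ which satisfy the inequalities in Proposition \ref{P:criterion}(3) form a closed convex set, which therefore contains the convex hull of $\cE_N$. Simulation is preserved when outcomes are merged, so Lemma \ref{L:refine}(1) shows that $\mu$ simulates every measurement.
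\end{proof}

The converse is not a formal consequence of extremality, because the ensemble may be changed when a measurement is added to the family. We are led to the following problem.

\begin{problem}\label{P:complete}
Which families of measurements on $\C^N$ are complete? In particular, is the family of projective measurements complete?
\end{problem}

\section{The qubit case: $N=2$}\label{S:qubit}

The plan is to find a state for which the projective measurements leave no choice of hidden states, and then to show that these hidden states cannot meet the linear constraints imposed by a three-atom extreme point.

Let $\omega$ be normalized surface measure on the unit sphere $S^2\subset\R^3$. For $u\in S^2$ let $P_u=\frac12(I+\sum_i u_i\sigma_i)$. For $v\in\R^3$ define a Hermitian operator on $\C^3$ by $J_vy=i\,v\times y$, and write $J_v=\sum_i v_iJ_i$. If $v\in S^2$, then $J_v$ has eigenvalues $1,0,-1$ and $J_v^2=I-vv^{\top}$. The projection onto its eigenspace for $-1$ is
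$$
\Pi_v=\tfrac12(J_v^2-J_v).
$$
For $u,v\in S^2$ we have $\tr(J_uJ_v)=2\,u\cdot v$, $\tr(J_uJ_v^2)=0$ and $\tr(J_u^2J_v^2)=1+(u\cdot v)^2$. Therefore
\begin{equation}\label{moments}
\tr(J_u\Pi_v)=-u\cdot v,\qquad \tr(J_u^2\Pi_v)=\tfrac12\big(1+(u\cdot v)^2\big).
\end{equation}
Put $L=\sum_i\sigma_i\otimes J_i$. From $\sum_iJ_i^2=2I$, together with $[J_1,J_2]=iJ_3$ and its cyclic permutations, we get $L^2=2I-L$. Thus $L$ has eigenvalues $1$ and $-2$. As $\tr L=0$,
\begin{equation}\label{qubitstate}
\rho=\tfrac16\big(I-\tfrac34L\big)
\end{equation}
is a positive definite state, and $\Lambda_\rho(P_u)=\frac16I-\frac18J_u$.

Let $e_k=(\cos\frac{2\pi k}{3},\sin\frac{2\pi k}{3},0)$ for $k=0,1,2$. A \emph{trine} is a measurement of the form $(\frac23P_{Re_k})_{k=0}^2$ with $R\in SO(3)$. Trines are extreme by Corollary \ref{C:extreme}. We need one integral.

\begin{lemma}\label{L:integral}
Let $s=1/\sqrt2$ and $f(t)=st-t^2$. Then
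$$
\int_{S^2}\max_k f(e_k\cdot v)\,d\omega(v)=\frac{\sqrt3\,(5s-1)}{4\pi}-\frac13<\frac s2-\frac13 .
$$
\end{lemma}

\begin{proof}
Write $v=(r\cos\theta,r\sin\theta,z)$ with $r=\sqrt{1-z^2}$. Under $\omega$ the variables $z$ and $\theta$ are independent and uniformly distributed. The integrand is even and $2\pi/3$-periodic in $\theta$, so we may take $\theta=\frac\pi3-\varphi$ with $\varphi$ uniform on $[0,\frac\pi3]$. The numbers $t_k=e_k\cdot v$ are then
$$
t_0=r\cos(\tfrac\pi3-\varphi)\ \ge\ t_1=r\cos(\tfrac\pi3+\varphi)\ \ge\ t_2=-r\cos\varphi,
$$
and their sum is zero. We have $f(t_1)-f(t_2)=(t_1-t_2)(s+t_0)\ge0$ and
$$
f(t_1)-f(t_0)=(t_0-t_1)(t_0+t_1-s)=\sqrt3\,r\sin\varphi\,(r\cos\varphi-s).
$$
Hence $\max_kf(t_k)=f(t_0)+\sqrt3\,r\sin\varphi\,(r\cos\varphi-s)_+$.

The means over $\varphi$ of $t_0$ and $t_0^2$ are $\frac{3\sqrt3}{2\pi}r$ and $(\frac12+\frac{3\sqrt3}{8\pi})r^2$. Since $r/2\le s$,
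$$
\int_0^{\pi/3}r\sin\varphi\,(r\cos\varphi-s)_+\,d\varphi=\tfrac12(r-s)_+^2 .
$$
So the mean of $\max_kf(t_k)$ over $\varphi$ is
$$
\frac{3\sqrt3}{2\pi}\Big(sr-\frac{r^2}{4}+(r-s)_+^2\Big)-\frac{r^2}{2}.
$$
Now $\int_0^1r\,dz=\frac\pi4$, $\int_0^1r^2\,dz=\frac23$, and
$$
\int_0^1(r-s)_+^2\,dz=\int_0^s\Big(\frac32-z^2-2s\sqrt{1-z^2}\Big)dz=\frac{4s}{3}-s\Big(\frac12+\frac\pi4\Big).
$$
This gives the stated value. The strict inequality is equivalent to $\sqrt3\,(5-\sqrt2)<2\pi$, which holds because the left side is less than $1.733\times3.586<6.22$.
\end{proof}

\begin{theorem}\label{T:qubit}
The state \eqref{qubitstate} on $\C^2\otimes\C^3$ is unsteerable for the family of all two-outcome measurements on $\C^2$, and hence for all projective measurements. It is steerable by the family consisting of the projective measurements and the trines.
\end{theorem}

\begin{proof}
\textbf{The model.} We use the hemisphere responses of \cite{KS, Werner}. The integrals of $J_v^2$ and of $v$ over the hemisphere $\{v\colon u\cdot v>0\}$ are $\frac13I$ and $\frac14u$. Hence
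$$
\int_{u\cdot v>0}\Pi_v\,d\omega(v)=\tfrac16I-\tfrac18J_u=\Lambda_\rho(P_u).
$$
A two-outcome measurement has $M_1=aP_u+bP_{-u}$ for some $u\in S^2$ and $a,b\in[0,1]$. It is simulated by the image of $\omega$ under $v\mapsto\Pi_v$, with $p_1(\Pi_v)=a$ if $u\cdot v>0$ and $p_1(\Pi_v)=b$ otherwise.

\textbf{The hidden states are forced.} Suppose that some probability measure $\mu$ on $X_3$ simulates all projective measurements and all trines. For $\tau\in X_3$ define $j(\tau)\in\R^3$ by $u\cdot j(\tau)=-\tr(J_u\tau)$. Then $|j(\tau)|\le1$, and equality implies $\tau=\Pi_{j(\tau)}$. Apply \eqref{test} to $(P_u,P_{-u})$ with $F_1=-J_u$ and $F_2=J_u$ to get
$$
\tfrac12\le\int|u\cdot j(\tau)|\,d\mu(\tau).
$$
Averaging over $u\in S^2$ gives $\frac12\le\frac12\int|j(\tau)|\,d\mu(\tau)$. Hence $\mu$ is carried by $\{\Pi_v\colon v\in S^2\}$, and we regard it as a measure on $S^2$.

\textbf{The trines.} With $s$ and $f$ as in Lemma \ref{L:integral}, put $F_u=I-sJ_u-2J_u^2$. By \eqref{moments} and the formula for $\Lambda_\rho(P_u)$,
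$$
\tr(F_u\Pi_v)=f(u\cdot v),\qquad \tr\big(F_u\Lambda_\rho(P_u)\big)=\frac s4-\frac16 .
$$
Apply \eqref{test} to the trine $(\frac23P_{Re_k})_k$ and the matrices $F_{Re_k}$. This yields
$$
\frac s2-\frac13\le\int_{S^2}\max_kf(Re_k\cdot v)\,d\mu(v)\qquad\text{for every }R\in SO(3).
$$
The average of the right side over Haar measure on $SO(3)$ does not depend on $\mu$, and equals the integral in Lemma \ref{L:integral}. That integral is less than $\frac s2-\frac13$, a contradiction.
\end{proof}

\begin{remark}\label{R:qubit}
By Corollary \ref{C:compact}, finitely many projective measurements and trines already steer $\rho$, and the conclusions of Theorem \ref{T:qubit} hold on a nonempty open set of qubit-qutrit states.

The contrast with Theorem \ref{T:Werner} comes from the number of side constraints. For spin $\frac12$, equation \eqref{LHS} prescribes only the moments of order at most one of a response function on $S^2$. For spin $1$ it prescribes the second moments as well, and this is what permits a quadratic $f$.
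\end{remark}

\section{The general case: $N\ge3$}\label{S:general}

Throughout this section $N\ge3$, and inner products are linear in the first variable. We construct a separable operator at which a steering inequality is tight, and perturb it in a direction which violates that inequality. The main work is to show that a small perturbation remains unsteerable for all measurements which stay away from a given finite support.

\subsection{A separable operator attached to three measurements}

\begin{definition}\label{D:admissible}
For unit vectors $u_1,u_2,u_3$ in $\C^N$ and $\{i,j,k\}=\{1,2,3\}$, put $V_i=\{u_j,u_k\}^\perp$. The triple is \emph{admissible} if it is linearly independent and no two of the subspaces $V_1,V_2,V_3$ are orthogonal.
\end{definition}

\begin{lemma}\label{L:generic}
If $u_1,u_2$ are linearly independent unit vectors, then $(u_1,u_2,u_3)$ is admissible for all $u_3$ in a dense open subset of the unit sphere.
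\end{lemma}

\begin{proof}
Let $\Gamma=[\langle u_i,u_j\rangle]$. If $\det\Gamma\ne0$, the dual basis $u_1^\sharp,u_2^\sharp,u_3^\sharp$ of the span satisfies $u_i^\sharp\in V_i$ and has Gram matrix $\Gamma^{-1}$. So the triple is admissible provided that $\det\Gamma$ and the three minors
$$
d_k=\langle u_i,u_j\rangle\langle u_k,u_k\rangle-\langle u_i,u_k\rangle\langle u_k,u_j\rangle\qquad(i<j,\ k\ne i,j)
$$
are nonzero. Each of these is a homogeneous polynomial in the real coordinates of $u_3$, and it suffices to see that none vanishes identically. For $\det\Gamma$ this holds because $N\ge3$. Next, $d_1\ne0$ at $u_3=u_2$, and $d_2\ne0$ at $u_3=u_1$. Finally, $d_3$ is the quadratic form of the nonzero operator $\langle u_1,u_2\rangle I-u_1u_2^*$.
\end{proof}

Until Subsection \ref{S:mainproof} we fix two measurements
$$
E=(w_av_av_a^*)_{a=1}^n,\qquad E'=(w_b'v_b'v_b'^*)_{b=1}^n,
$$
where the $v_a$ and $v_b'$ are unit vectors, and a further unit vector $e$. We assume that for every pair $\gamma=(a,b)$ the triple
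\begin{equation}\label{triples}
(u_{\gamma1},u_{\gamma2},u_{\gamma3})=(v_a,v_b',e)
\end{equation}
is admissible. Let $V_{\gamma i}$ be the associated subspaces, and let $\alpha_{\gamma i}\in X_N$ be the orthogonal projection onto $V_{\gamma i}$ divided by its trace.

Choose unit vectors $\beta_1,\beta_2,\beta_3\in\R^2\subset\C^2$ with sum zero. Rotate them through a right angle to get unit vectors $\kappa_i\perp\beta_i$, again with sum zero. Let $\cK=\bigoplus_\gamma\C^2$, a space of dimension $2n^2$, and write $\beta_{\gamma i}$, $\kappa_{\gamma i}$ for the copies of these vectors in the summand $\gamma$. Define
$$
\rho_0=\sum_{\gamma}\sum_{i=1}^3\alpha_{\gamma i}\otimes\beta_{\gamma i}\beta_{\gamma i}^*
$$
on $\C^N\otimes\cK$. For $x\ge0$ define also
$$
\chi(x)=\min_{\gamma}\ \min_{i\ne j}\ \tr\big((\alpha_{\gamma i}+\alpha_{\gamma j})x\big).
$$

\begin{lemma}\label{L:zeros}
The zero set of the continuous function $\chi$ on $X_N$ is the finite set
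$$
Z=\{v_av_a^*\}_{a}\cup\{v_b'v_b'^*\}_b\cup\{ee^*\}.
$$
\end{lemma}

\begin{proof}
By linear independence, the range $V_{\gamma i}+V_{\gamma j}$ of $\alpha_{\gamma i}+\alpha_{\gamma j}$ equals $u_{\gamma k}^\perp$, where $k$ is the third index. Thus, for $x\in X_N$, we have $\tr((\alpha_{\gamma i}+\alpha_{\gamma j})x)=0$ exactly when $x=u_{\gamma k}u_{\gamma k}^*$.
\end{proof}

\subsection{A steering inequality}

The next argument, built on events of probability zero, is in the manner of Hardy \cite{Hardy}. For recent uses of such events in steering and nonlocality see \cite{SB, RLKAA}.

\begin{proposition}\label{P:steer}
There is a positive definite operator $\rho_1$ on $\C^N\otimes\cK$ such that, for every $\epsilon>0$, the operator $\rho_0+\epsilon\rho_1$ is steerable by the three measurements $E$, $E'$ and $(ee^*,I-ee^*)$.
\end{proposition}

\begin{proof}
For $y\in\cK$ write $y_{\gamma i}=\langle y,\kappa_{\gamma i}\rangle$ and $y_*=y_{(1,1)3}$. Define Hermitian operators on $\cK$ by
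\begin{gather*}
\langle F_ay,y\rangle=\sum_b|y_{(a,b)1}|^2,\qquad \langle F_b'y,y\rangle=\sum_a|y_{(a,b)2}|^2,\\
\langle Gy,y\rangle=\sum_\gamma|y_{\gamma3}-y_*|^2-\tfrac13|y_*|^2 .
\end{gather*}
For $\gamma=(a,b)$ we have $-y_*=y_{\gamma1}+y_{\gamma2}+(y_{\gamma3}-y_*)$. The Cauchy-Schwarz inequality then gives $F_a+F_b'+G\ge0$. Clearly also $F_a+F_b'\ge0$. Consider the linear functional
$$
W(\rho)=\sum_a\tr\big(F_a\Lambda_\rho(E_a)\big)+\sum_b\tr\big(F_b'\Lambda_\rho(E_b')\big)+\tr\big(G\Lambda_\rho(ee^*)\big).
$$
If one ensemble $\mu$ simulates the three measurements, with responses $(p_a)$, $(p_b')$ and $(p'',1-p'')$, then
\begin{equation}\label{ineq}
W(\rho)=\int\sum_{a,b}p_a(\tau)p_b'(\tau)\,\tr\big[(F_a+F_b'+p''(\tau)G)\tau\big]\,d\mu(\tau)\ge0 .
\end{equation}

We claim that $W(\rho_0)=0$. Consider the term of $\rho_0$ with indices $\gamma=(a,b)$ and $i$. The number $\langle F_{a'}\beta_{\gamma i},\beta_{\gamma i}\rangle$ vanishes unless $a'=a$ and $i\ne1$, and in that case $\tr(\alpha_{\gamma i}E_a)=0$. The terms involving $E'$ vanish in the same way. Finally, $\langle G\beta_{\gamma i},\beta_{\gamma i}\rangle=0$ if $i=3$, while $\tr(\alpha_{\gamma i}ee^*)=0$ if $i\ne3$. This proves the claim.

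For each $\gamma$ choose $z_\gamma\in V_{\gamma3}$ with $\langle z_\gamma,e\rangle=1$, and put $\psi=\sum_\gamma z_\gamma\otimes\kappa_{\gamma3}$. Then
$$
\Lambda_{\psi\psi^*}(uu^*)=y(u)y(u)^*,\qquad\text{where } y(u)=\sum_\gamma\langle z_\gamma,u\rangle\kappa_{\gamma3}.
$$
Both $y(v_a)$ and $y(v_b')$ have zero component in the summand $(a,b)$, while $y(e)_{\gamma3}=1$ for all $\gamma$. Hence $W(\psi\psi^*)=-\frac13$. Let $\rho_1$ be $\psi\psi^*$ plus a positive multiple of the identity so small that $W(\rho_1)<0$. Then $\rho_0+\epsilon\rho_1$ violates \eqref{ineq}.
\end{proof}

\subsection{Local hidden states for the perturbed operator}

The ensembles in this subsection are finite lists $(\tau_\nu)$ of positive semidefinite matrices. Given a probability vector $p_\nu$ on the outcomes for each $\nu$, we say that the list \emph{produces} the tuple $(\sum_\nu p_\nu(l)\tau_\nu)_l$. This is \eqref{LHS} for the measure which puts mass $\tr\tau_\nu$ at $\tau_\nu/\tr\tau_\nu$, once zero matrices are dropped and the responses of proportional matrices are averaged.

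The first lemma uses the familiar device of sending unused weight to a default outcome \cite{Pearle, Barrett, HQBB}.

\begin{lemma}\label{L:default}
Let $\rho_1\ge2\delta I$ with $\delta>0$. There exist $C>0$ and a finite ensemble with the following property. Let $M$ be any measurement, let $q$ be a probability vector on its outcomes, and let $R_l$ be Hermitian matrices with $\|R_l\|\le\delta\tr M_l$ and $\sum_lR_l=0$. Then the ensemble produces the tuple
$$
\Lambda_{\rho_1}(M_l)+R_l+\tfrac32C\,q(l)\,I .
$$
\end{lemma}

\begin{proof}
The Hermitian matrices $y$ with $\delta I\le y\le(\|\rho_1\|+\delta)I$ form a compact subset of the open cone of positive definite matrices. Cover this set by finitely many simplices with positive definite vertices, and list the vertices as $\tau_1/N,\dots,\tau_r/N$. When $M_l\ne0$, the matrix $(\Lambda_{\rho_1}(M_l)+R_l)/\tr M_l$ lies in this set. Hence
$$
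\Lambda_{\rho_1}(M_l)+R_l=\sum_{\nu=1}^r\xi_\nu(l)\tau_\nu,\qquad 0\le\xi_\nu(l)\le\frac{\tr M_l}{N}.
$$
In particular $\sum_l\xi_\nu(l)\le1$. Choose $C$ so large that
$$
\tau_0=\Lambda_{\rho_1}(I)+\tfrac32CI-\sum_{\nu=1}^r\tau_\nu\ge0,
$$
and put $\xi_0=0$. The ensemble $(\tau_\nu)_{\nu=0}^r$ does not depend on $M$, $q$ or the $R_l$. With the responses $\xi_\nu(l)+q(l)\big(1-\sum_{l'}\xi_\nu(l')\big)$ it produces the stated tuple.
\end{proof}

The surplus $\frac32Cq(l)I$ has to be taken back out of $\rho_0$. We cannot simply subtract it from the obvious model for $\rho_0$, since the default outcome may have probability zero in some of the states $\alpha_{\gamma i}$. We shall instead move it between outcomes by means of cross terms, using the next lemma.

\begin{lemma}\label{L:split}
Let $p,p',q$ be probability vectors on a finite set. Suppose that $c>0$ satisfies $cq\le p+p'$ and $\sum_l\min(p(l),p'(l))\ge c$. Then there are real vectors $h,h'$, each with sum zero, such that
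$$
h+h'=2q-p-p',\qquad |h|\le 7p/c,\qquad |h'|\le7p'/c .
$$
\end{lemma}

\begin{proof}
Note that $c\le1$. The vector $g=2q-p-p'$ has sum zero, and satisfies $\sum_l|g(l)|\le4$ and $|g|\le3(p+p')/c$. Put $g_1=gp/(p+p')$ and $g_2=gp'/(p+p')$, with the convention $0/0=0$. Let $r$ be the probability vector proportional to $\min(p,p')$, so that $r\le\min(p,p')/c$. With $\zeta=\sum_lg_1(l)=-\sum_lg_2(l)$ we have $|\zeta|\le4$. Take $h=g_1-\zeta r$ and $h'=g_2+\zeta r$.
\end{proof}

\begin{proposition}\label{P:model}
Suppose that no member of $\overline{\cM}$ is supported in $Z$, and let $\rho_1$ be positive definite. Then $\rho_0+\epsilon\rho_1$ is $\cM$-unsteerable for all sufficiently small $\epsilon>0$.
\end{proposition}

\begin{proof}
\textbf{Constants.} By Lemma \ref{L:zeros}, the continuous function $m\mapsto\int\chi\,dm$ is positive on the compact set $\overline{\cM}$. By admissibility, $\alpha_{\gamma i}$ and $\alpha_{\gamma j}$ do not have orthogonal ranges, so their distance in trace norm is less than $2$. Fix $c>0$ such that
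$$
\int\chi\,dm\ge c\quad(m\in\overline{\cM}),\qquad 1-\tfrac12\|\alpha_{\gamma i}-\alpha_{\gamma j}\|_1\ge c\quad(\text{all }\gamma,i,j).
$$
Choose $\delta>0$ with $\rho_1\ge2\delta I$, and take $C$ from Lemma \ref{L:default}. Set
$$
t=\sqrt{\epsilon\delta/3},\qquad\lambda=\frac{1-\epsilon C}{1+t^2},\qquad\theta=\frac{\epsilon C}{\lambda t}.
$$
As $\epsilon\to0$ we have $\lambda\to1$ and $\theta\to0$. Let $\epsilon$ be so small that $\lambda>0$ and $7\theta\le c$.

\textbf{The ensemble.} We use the ensemble of Lemma \ref{L:default} multiplied by $\epsilon$, together with the matrices
\begin{equation}\label{tilted}
\tfrac\lambda4(\beta_{\gamma i}\pm t\beta_{\gamma j})(\beta_{\gamma i}\pm t\beta_{\gamma j})^*,
\end{equation}
one for each $\gamma$, each ordered pair $i\ne j$, and each sign. This list does not depend on the measurement.

\textbf{The responses.} Let $M\in\cM$, and put
$$
p_{\gamma i}(l)=\tr(\alpha_{\gamma i}M_l),\qquad q(l)=\chi(M_l)\Big/\sum_{l'}\chi(M_{l'}).
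$$
The denominator equals $\int\chi\,dm_M\ge c$, so $cq\le p_{\gamma i}+p_{\gamma j}$ for $i\ne j$. Moreover
$$
\sum_l\min\big(p_{\gamma i}(l),p_{\gamma j}(l)\big)=1-\tfrac12\sum_l\big|\tr\big((\alpha_{\gamma i}-\alpha_{\gamma j})M_l\big)\big|\ge c .
$$
Lemma \ref{L:split} provides vectors $h_{\gamma ij}$ with sum zero such that
$$
h_{\gamma ij}+h_{\gamma ji}=2q-p_{\gamma i}-p_{\gamma j},\qquad \theta|h_{\gamma ij}|\le p_{\gamma i}.
$$
Hence $p_{\gamma i}\pm\theta h_{\gamma ij}$ is a probability vector. We assign it to the matrix \eqref{tilted} with the same sign.

\textbf{The tuple produced.} Work in one summand of $\cK$, and suppress $\gamma$ and the outcome $l$. Put $B_i=\beta_i\beta_i^*$ and $B_{ij}=\frac12(\beta_i\beta_j^*+\beta_j\beta_i^*)$. Since the $\beta_i$ are unit vectors in $\R^2$ with sum zero,
\begin{equation}\label{frame}
\sum_{j\colon j\ne i}B_{ij}=-B_i,\qquad\sum_iB_i=\tfrac32I .
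\end{equation}
The two matrices \eqref{tilted} belonging to $(i,j)$ contribute
$$
\tfrac\lambda4\sum_\pm(p_i\pm\theta h_{ij})(B_i+t^2B_j\pm2tB_{ij})=\tfrac\lambda2p_i(B_i+t^2B_j)+\epsilon C\,h_{ij}B_{ij}.
$$
By \eqref{frame},
$$
\sum_{i\ne j}h_{ij}B_{ij}=\sum_{i<j}(2q-p_i-p_j)B_{ij}=\sum_i(p_i-q)B_i=\sum_ip_iB_i-\tfrac32qI .
$$
Also $\lambda+\epsilon C=1-\lambda t^2$. Summing over $(i,j)$ and then over $\gamma$, we find that the matrices \eqref{tilted} produce
\begin{equation}\label{first}
\Lambda_{\rho_0}(M_l)+S_l-\tfrac32\epsilon C\,q(l)\,I,
\end{equation}
where
$$
S_l=\frac{\lambda t^2}{2}\bigoplus_\gamma\sum_{i\ne j}p_{\gamma i}(l)\,(B_j-B_i).
$$
Here $\sum_lS_l=0$. Since $\lambda\le1$, $p_{\gamma i}(l)\le\tr M_l$ and $\|B_j-B_i\|\le1$, we have $\|S_l\|\le3t^2\tr M_l=\epsilon\delta\tr M_l$. So Lemma \ref{L:default} applies with $R_l=-S_l/\epsilon$, and the rest of the ensemble produces
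\begin{equation}\label{second}
\epsilon\Lambda_{\rho_1}(M_l)-S_l+\tfrac32\epsilon C\,q(l)\,I .
\end{equation}
The sum of \eqref{first} and \eqref{second} is $\Lambda_{\rho_0+\epsilon\rho_1}(M_l)$, as required.
\end{proof}

\subsection{The characterization of complete families}\label{S:mainproof}

We can now solve Problem \ref{P:complete} for $N\ge3$.

\begin{theorem}\label{T:main}
Let $N\ge3$. A family $\cM$ of measurements on $\C^N$ is complete if and only if $\cE_N\subset\overline{\cM}$.

More precisely, let $E$ be an extreme rank-one measurement with $n$ outcomes such that $m_E\notin\overline{\cM}$. Then there is a positive definite state on $\C^N\otimes\C^{2n^2}$ which is $\cM$-unsteerable but is steerable by three measurements, namely $E$, a unitary conjugate of $E$, and a projective measurement with two outcomes.
\end{theorem}

\begin{proof}
In view of Proposition \ref{P:suff}, only the second statement needs proof. Write $E=(w_av_av_a^*)_{a=1}^n$, and let $\Omega$ be the neighborhood of $\{v_av_a^*\}_a$ given by Lemma \ref{L:isolate}.

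For fixed $a$ and $b$, the unitaries $U$ for which $Uv_b$ is not parallel to $v_a$ form a dense open set. Choose $U$ in all of these sets, and so close to $I$ that the vectors $v_b'=Uv_b$ satisfy $v_b'v_b'^*\in\Omega$. Put $E'=(UE_bU^*)_b$. By Lemma \ref{L:generic} there is a unit vector $e$ which makes all the triples \eqref{triples} admissible and is so close to $v_1$ that $ee^*\in\Omega$.

Then $Z\subset\Omega$, so no member of $\overline{\cM}$ is supported in $Z$. Take $\rho_1$ from Proposition \ref{P:steer} and $\epsilon$ from Proposition \ref{P:model}, and divide $\rho_0+\epsilon\rho_1$ by its trace.
\end{proof}

\section{Projective measurements and the number of outcomes}\label{S:outcomes}

Let $\cM_k$ be the family of measurements on $\C^N$ with at most $k$ outcomes. The chain considered by Nguyen and G\"uhne \cite{NG} is
\begin{equation}\label{chain}
\cU(\cM_2)\supset\cU(\cM_3)\supset\cdots\supset\cU(\cM_{N^2}).
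\end{equation}
By Corollary \ref{C:extreme} and Proposition \ref{P:suff}, its last term consists of the states which are unsteerable for all measurements. The bound $N^2$ supplied by extreme-point theory turns out to be sharp.

\begin{corollary}\label{C:outcomes}
Let $N\ge3$, $2\le k<N^2$ and $D=2(k+1)^2$. Then $\cU(\cM_k)\setminus\cU(\cM_{k+1})$ has nonempty interior. The same holds for $N=k=2$ and $D=3$.
\end{corollary}

\begin{proof}
By Corollary \ref{C:compact} it suffices to find one such state. For $N=2$ use Theorem \ref{T:qubit}. Otherwise put $n=k+1$ and $N'=\min(N,n)$, so that $3\le N'\le n\le N'^2$. By Lemma \ref{L:refine}(2) there is an extreme rank-one measurement on $\C^{N'}$ with $n$ outcomes. The measures in $\cC_{N'}$ with at most $k$ atoms form a closed set, so Theorem \ref{T:main} gives the required state on $\C^{N'}\otimes\C^D$.

If $N'<N$, regard $\C^{N'}$ as a subspace of $\C^N$. For each $j$, the compressions to $\C^{N'}$ of the $j$-outcome measurements on $\C^N$ are exactly the $j$-outcome measurements on $\C^{N'}$. Hence the same state serves.
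\end{proof}

\begin{corollary}\label{C:projective}
For every $N\ge2$ there exist $D$ and a nonempty open set of states on $\C^N\otimes\C^D$ which have a local hidden state model for all projective measurements on $\C^N$, but not for all measurements.
\end{corollary}

\begin{proof}
A projective measurement has at most $N$ nonzero outcomes. Take $k=N$ in Corollary \ref{C:outcomes}.
\end{proof}

\begin{remark}\label{R:ancilla}
For $N\ge3$, the case $k=N^2-1$ shows that projective measurements remain insufficient even after $\C^N$ is embedded in any space of dimension less than $N^2$. Theorem \ref{T:main} also excludes families which are not limited in the number of outcomes. For example, when $N\ge3$ the unitary conjugates of finitely many measurements never form a complete family. Indeed, such a family gives a closed set of measures whose atoms have only finitely many different masses, whereas rescaling $u_n$ in the proof of Lemma \ref{L:refine}(2), with $n=N+1$, gives elements of $\cE_N$ with an atom of arbitrarily small mass.
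\end{remark}

\begin{remark}\label{R:open}
Two questions about qubits are not decided here. The first is whether projective measurements suffice when $N=D=2$, as suggested in \cite{NNG}. Theorem \ref{T:qubit} shows that a proof of this would have to use the dimension of the unmeasured system. The second is whether the characterization in Theorem \ref{T:main} holds for $N=2$. In particular, the passage from three to four outcomes on a qubit is the one step of \eqref{chain}, among all $N$, which Corollary \ref{C:outcomes} does not cover.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arv} W.B.~Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{BG} J.A.~Ball and M.D.~Guerra-Huam\'an, \emph{Convexity analysis and matrix-valued Schur class over finitely connected planar domains}, arXiv preprint (2011); J. Operator Theory \textbf{70} (2013). Statement numbers refer to the preprint.

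\bibitem{Barrett} J.~Barrett, \emph{Nonsequential positive-operator-valued measurements on entangled mixed states do not always violate a Bell inequality}, Phys. Rev. A \textbf{65} (2002), 042302.

\bibitem{Blackwell} D.~Blackwell, \emph{Equivalent comparisons of experiments}, Ann. Math. Statist. \textbf{24} (1953), 265--272.

\bibitem{DLP} G.M.~D'Ariano, P.~Lo Presti and P.~Perinotti, \emph{Classical randomness in quantum measurements}, J. Phys. A \textbf{38} (2005), 5979--5991.

\bibitem{HHP} E.~Haapasalo, T.~Heinosaari and J.-P.~Pellonp\"a\"a, \emph{Quantum measurements on finite dimensional systems: relabeling and mixing}, arXiv:1104.4886.

\bibitem{Hardy} L.~Hardy, \emph{Nonlocality for two particles without inequalities for almost all entangled states}, Phys. Rev. Lett. \textbf{71} (1993), 1665--1668.

\bibitem{HQBB} F.~Hirsch, M.T.~Quintino, J.~Bowles and N.~Brunner, \emph{Genuine hidden quantum nonlocality}, Phys. Rev. Lett. \textbf{111} (2013), 160402.

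\bibitem{KS} S.~Kochen and E.P.~Specker, \emph{The problem of hidden variables in quantum mechanics}, J. Math. Mech. \textbf{17} (1967), 59--87.

\bibitem{NG} H.C.~Nguyen and O.~G\"uhne, \emph{Some quantum measurements with three outcomes can reveal nonclassicality where all two-outcome measurements fail to do so}, Phys. Rev. Lett. \textbf{125} (2020), 230402; arXiv:2001.03514.

\bibitem{NMVJ} H.C.~Nguyen, A.~Milne, T.~Vu and S.~Jevtic, \emph{Quantum steering with positive operator valued measures}, J. Phys. A \textbf{51} (2018), 355302.

\bibitem{NNG} H.C.~Nguyen, H.-V.~Nguyen and O.~G\"uhne, \emph{Geometry of Einstein-Podolsky-Rosen correlations}, Phys. Rev. Lett. \textbf{122} (2019), 240401.

\bibitem{Pearle} P.M.~Pearle, \emph{Hidden-variable example based upon data rejection}, Phys. Rev. D \textbf{2} (1970), 1418--1425.

\bibitem{Renner} M.J.~Renner, \emph{Compatibility of generalized noisy qubit measurements}, Phys. Rev. Lett. \textbf{132} (2024), 250202.

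\bibitem{RLKAA} M.J.~Renner, E.P.~Lobo, A.~Konderak, R.~Augusiak and A.~Ac\'in, \emph{All pure entangled states can lead to fully nonlocal correlations}, arXiv:2604.26605.

\bibitem{SB} Q.-C.~Song and J.~Bae, \emph{One pure steered state implies Einstein-Podolsky-Rosen steering for two-qubit entangled states}, arXiv:2605.18243.

\bibitem{UCNG} R.~Uola, A.C.S.~Costa, H.C.~Nguyen and O.~G\"uhne, \emph{Quantum steering}, Rev. Mod. Phys. \textbf{92} (2020), 015001.

\bibitem{VB} T.~V\'ertesi and E.~Bene, \emph{Two-qubit Bell inequality for which positive operator-valued measurements are relevant}, Phys. Rev. A \textbf{82} (2010), 062115.

\bibitem{Werner} R.F.~Werner, \emph{Quantum states with Einstein-Podolsky-Rosen correlations admitting a hidden-variable model}, Phys. Rev. A \textbf{40} (1989), 4277--4281.

\bibitem{WJD} H.M.~Wiseman, S.J.~Jones and A.C.~Doherty, \emph{Steering, entanglement, nonlocality, and the Einstein-Podolsky-Rosen paradox}, Phys. Rev. Lett. \textbf{98} (2007), 140402.

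\bibitem{ZC} Y.~Zhang and E.~Chitambar, \emph{Exact steering bound for two-qubit Werner states}, Phys. Rev. Lett. \textbf{132} (2024), 250201; arXiv:2309.09960.

\bibitem{ZhangChen} Y.-X.~Zhang and J.-L.~Chen, \emph{Exact POVM steering bound for high-dimensional Werner states}, arXiv:2612.03902.

\bibitem{ZCWZ} L.~Zhu, R.~Chen, X.~Wang and S.~Zheng, \emph{Analytic qubit separation between POVMs and projective measurements}, arXiv:2608.01317.

\end{thebibliography}

\end{document}
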